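\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmNoNum}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Period polynomial relations in odd weight]{A short proof of the period
polynomial relations between double zeta values of odd weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma attached relations between formal double zeta values of odd weight $N$ to
period polynomials of weights $N-1$ and $N+1$, and showed that they are linearly
independent. We prove all of this from one identity, obtained by summing a
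differential form over the cyclic permutations of $x,y,z$ on the plane
$x+y+z=0$. The argument also gives an explicit basis of the relations and a short
proof, in the formal setting, of the theorem of Li and Liu that there are no
others.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{introduction}

For integers $r\geq2$ and $s\geq1$, the double zeta value of weight $r+s$ is
\[
\zeta(r,s)=\sum_{u>v>0}\frac{1}{u^rv^s}.
\]
A product $\zeta(r)\zeta(s)$ can be expanded in these numbers in two ways, and
the two expansions are called the double shuffle relations. Imposing them on
symbols $Z_{r,s}$, $P_{r,s}$, $Z_N$ with $r+s=N$ defines the formal double zeta
space $\cD_N$ (see Section~\ref{background}).

Write $S_k$ for the space of cusp forms of weight $k$ on $\SL_2(\Z)$, and
$W_k^+$, $W_k^-$ for the spaces of odd and of even period polynomials. In even
weight, Gangl, Kaneko and Zagier \cite{GKZ} turned elements of $W_k^-$ into
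relations between double zeta values. In odd weight, cusp forms first appeared
through a count of Zagier.

\begin{thmNoNum}[Theorem 3 in \cite{Zag}]
If $N\geq5$ is odd, there are $\dim S_{N-1}+\dim S_{N+1}$ relations between the
numbers $\zeta(r,N-r)$ with $r$ even.
\end{thmNoNum}

Ma \cite{Ma} explained this count by the next three theorems. Our purpose is to
give a simpler proof of them.

\begin{theorem}[Type I]\label{thm:1}
Let $k\geq4$ be even and $p\in W_k^+$. If
\[
Y\,p(X+Y,Y)=\sum_{r+s=k+1}\binom{k-1}{r-1}b_{r,s}X^{r-1}Y^{s-1},
\]
then in $\cD_{k+1}$ we have
\begin{equation}\label{eq:rel1}
\sum_{\substack{r+s=k+1\\ 4\leq r\leq k-2,\ r\text{ even}}}
(b_{r,s}-b_{s,r})Z_{r,s}\equiv0\pmod{\Q Z_{k+1}}.
\end{equation}
\end{theorem}

\begin{theorem}[Type II]\label{thm:2}
Let $k\geq6$ be even and $q\in W_k^-$. If
\[
\frac{\partial}{\partial X}q(X+Y,Y)
=\sum_{r+s=k-1}\binom{k-3}{r-1}c_{r,s}X^{r-1}Y^{s-1},
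\]
then in $\cD_{k-1}$ we have
\begin{equation}\label{eq:rel2}
\sum_{\substack{r+s=k-1\\ 4\leq r\leq k-4,\ r\text{ even}}}
(c_{r,s}-c_{s,r})Z_{r,s}\equiv0\pmod{\Q Z_{k-1}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:3}
Let $N\geq5$ be odd, $p\in W_{N-1}^+$ and $q\in W_{N+1}^-$. The sum of
\eqref{eq:rel1} and \eqref{eq:rel2} has all its coefficients zero if and only if
$p=0$ and $q\in\Q(X^{N-1}-Y^{N-1})$. Hence, modulo $\Q\zeta(N)$, there are at
least $\dim S_{N-1}+\dim S_{N+1}$ linearly independent rational relations between
the numbers $\zeta(r,N-r)$ with $r$ even and $4\leq r\leq N-3$.
\end{theorem}

In \cite{Ma}, Type I is proved by a computation with the action of $\PGL_2(\Z)$
and a criterion from \cite{GKZ}. Type II needs a second computation, which is
left to the reader. The longest part is the independence: the relations of each
type are rewritten by a separate lemma, factored through matrices of binomial
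coefficients, and compared with a map whose injectivity is taken from \cite{Zag}.
The later papers \cite{Hir,LL,MT,Tas} quote the theorems from \cite{Ma}.

We treat $p$ and $q$ together, as the two parts of the differential form
$p\cdot(Y\,dX-X\,dY)+dq$. The period relations then show that three polynomials
are equal. This is identity \eqref{eq:key}, and the relations of both types, the
range of $r$ and the independence are all read off from it. The proof starts from
the definitions of $\cD_N$ and $W_k^\pm$. Outside results enter only in the last
sentence of Theorem~\ref{thm:3}, where we use the classical dimensions of
$W_k^\pm$ and the fact that double zeta values satisfy the double shuffle
relations.

The same point of view describes all the relations. Let $N\geq5$ be odd. Write a
homogeneous polynomial of degree $N-2$ as
\begin{equation}\label{eq:coeff}
f(x,y)=\sum_{r+s=N}\binom{N-2}{r-1}a_{r,s}x^{r-1}y^{s-1},
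\end{equation}
and let $R(f)$ denote the equation
\[
\sum_{\substack{r+s=N\\ r\text{ even}}}a_{r,s}\Big(Z_{r,s}+\frac12Z_N\Big)=0.
\]
For integers $0\leq m\leq(N-5)/6$, put
\[
f_m=(x-y)(2x+y)(x+2y)\,(x^2+xy+y^2)^{\frac{N-5}{2}-3m}\,\big(xy(x+y)\big)^{2m}.
\]

\begin{theorem}\label{thm:4}
The $R(f_m)$ form a basis of the linear relations in $\cD_N$ between $Z_N$ and
the $Z_{r,s}$ with $r$ even. Those with $m\geq1$ form a basis of the relations in
which $Z_{N-1,1}$ does not occur. Modulo $\Q Z_N$, each relation of the latter
kind is the sum of one of Type I and one of Type II.
\end{theorem}

The last assertion is due to Li and Liu \cite{LL}, who prove it for motivic
double zeta values and remark that it also holds formally.
Theorem~\ref{thm:4} is not used in the proofs of
Theorems~\ref{thm:1}--\ref{thm:3}.

The remaining theorem of \cite{Ma} concerns restricted sums and does not involve
period polynomials. It is the case of the following statement in which $A$ is
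given by a congruence condition, and it too has a very short proof.

\begin{theorem}\label{thm:5}
For every set $A$ of integers $\geq2$,
\[
\lim_{k\to\infty}\zeta(k)^{-1}\sum_{r\in A,\ r<k}\zeta(r,k-r)
=\sum_{r\in A}(\zeta(r)-1).
\]
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. The polynomial $f$ in \eqref{eq:key}
is the one Ma uses, and the two invariance properties that he verifies are
equivalent to its being alternating. The passage from there to a relation, in
Lemma~\ref{lem:alt}, is a direct version of his use of
\cite[Proposition 2]{GKZ}; the first step of Section~\ref{proof4} is the other
direction of that proposition. Up to the order of the variables, the polynomial
$G$ in \eqref{eq:G} is the one behind Zagier's map \cite[\S6]{Zag}, see also
\cite{Hir}, and Li and Liu \cite{LL} recover $p$ and $q$ from it by their
opposite symmetries. The form $Z_{r,s}+\frac12Z_N$ of the relations appears in
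Ma--Tasaka \cite[Theorem 3.2]{MT}. We know of no earlier source for the proof
through \eqref{eq:form} and \eqref{eq:key}, or for the basis in
Theorem~\ref{thm:4}.
\end{remark}

Section~\ref{background} collects the definitions. Theorems~\ref{thm:1}
and~\ref{thm:2} are proved in Section~\ref{proof1} and illustrated in
Section~\ref{examples}. Sections~\ref{proof3}, \ref{proof4} and~\ref{proof5}
contain the proofs of Theorems~\ref{thm:3}, \ref{thm:4} and~\ref{thm:5}.

\section{Background}\label{background}

All polynomials have rational coefficients, and the indices $r,s,i,j$ are
positive integers. For $N\geq3$, the space $\cD_N$ is spanned over $\Q$ by $Z_N$
and the $Z_{i,j}$, $P_{i,j}$ with $i+j=N$, subject to
\begin{equation}\label{eq:ds}
Z_{i,j}+Z_{j,i}+Z_N=P_{i,j}
=\sum_{r+s=N}\bigg[\binom{r-1}{i-1}+\binom{r-1}{j-1}\bigg]Z_{r,s}.
\end{equation}
There is a linear map $\cD_N\to\R$ with $Z_N\mapsto\zeta(N)$ and
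$Z_{r,s}\mapsto\zeta(r,s)$ for $r\geq2$, the double zeta realization \cite{GKZ}.

Throughout, $x,y$ are independent variables and $z=-x-y$. The permutations of
$x,y,z$ act on $\Q[x,y]=\Q[x,y,z]/(x+y+z)$. A polynomial is called
\emph{alternating} if every transposition changes its sign.

For even $k\geq4$, a period polynomial of weight $k$ is a homogeneous polynomial
$P$ of degree $k-2$ with
\begin{gather*}
P(X,Y)+P(-Y,X)=0,\\
P(X,Y)+P(X-Y,X)+P(Y,Y-X)=0.
\end{gather*}
The space $W_k^\pm$ consists of those with $P(Y,X)=\pm P(X,Y)$. For such $P$ the
first equation reads $P(X,-Y)=\mp P(X,Y)$. As the degree is even, elements of
$W_k^+$ are odd in each variable and elements of $W_k^-$ are even in each
variable. In both cases the second equation at $(X,Y)=(x,-y)$ takes the familiar
form
\begin{equation}\label{eq:three}
P(x,y)+P(y,z)+P(z,x)=0.
\end{equation}
The space $W_k^-$ contains $X^{k-2}-Y^{k-2}$, and the Eichler--Shimura theorem
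(see \cite{GKZ,KZ}) gives
\begin{equation}\label{eq:ES}
\dim W_k^+=\dim S_k,\qquad \dim W_k^-=\dim S_k+1.
\end{equation}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{proof1}

From now on $N\geq5$ is odd and $n=N-2$.

\begin{lemma}\label{lem:alt}
If the polynomial $f$ in \eqref{eq:coeff} is alternating, then $R(f)$ holds in
$\cD_N$. Its coefficients all vanish only if $f=0$. If moreover $x^2$ divides
$f$, then only terms with $4\leq r\leq N-3$ occur in it.
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ gives $a_{r,s}=-a_{s,r}$. Since exactly one of $r,s$ is
even, this proves the second assertion. It also proves the third, because
$x^2\mid f$ means $a_{1,N-1}=a_{2,N-2}=0$. Finally it shows that
$\sum a_{r,s}=0$ and that $h_{r,s}=(-1)^{r-1}a_{r,s}$ is symmetric in $r,s$.

Exchanging $y$ and $z$ gives $f(x,y)=-f(x,z)=f(-x,x+y)$, as $n$ is odd. We compare
coefficients, using
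$\binom{n}{i-1}\binom{j-1}{s-1}=\binom{n}{r-1}\binom{r-1}{i-1}$ for
$i+j=r+s=N$, and obtain
\begin{equation}\label{eq:binomial}
a_{r,s}=\sum_{i+j=N}\binom{r-1}{i-1}h_{i,j}.
\end{equation}
Multiplying \eqref{eq:ds} by $h_{i,j}/2$ and summing over $i+j=N$ therefore yields
\[
\sum h_{r,s}\Big(Z_{r,s}+\frac12Z_N\Big)=\sum a_{r,s}Z_{r,s}
=\sum a_{r,s}\Big(Z_{r,s}+\frac12Z_N\Big).
\]
In the two outer sums the terms with $r$ odd are equal and those with $r$ even
are opposite. This gives $R(f)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
For $p\in W_{N-1}^+$ and $q\in W_{N+1}^-$, put
\begin{equation}\label{eq:G}
G(X,Y)=Y\,p(X,Y)+\frac{\partial q}{\partial X}(X,Y).
\end{equation}
This is homogeneous of degree $n$, odd in $X$ and even in $Y$. Since $p$ is
symmetric and $q$ is antisymmetric,
\begin{equation}\label{eq:form}
G(X,Y)\,dX-G(Y,X)\,dY=p(X,Y)\,(Y\,dX-X\,dY)+dq(X,Y).
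\end{equation}
Sum this over $(X,Y)=(x,y),(y,z),(z,x)$. The form $Y\,dX-X\,dY$ equals
$y\,dx-x\,dy$ in all three cases, so the right sides add up to zero by
\eqref{eq:three}. Because $dx+dy+dz=0$ is the only relation between $dx,dy,dz$,
their coefficients on the left must be equal:
\begin{equation}\label{eq:key}
f:=G(x,y)-G(x,z)=G(y,z)-G(y,x)=G(z,x)-G(z,y).
\end{equation}

Each transposition visibly changes the sign of one of these three expressions, so
$f$ is alternating. The first expression is $G(x,y)-G(x,x+y)$, which is divisible
by $x^2$ because $X$ divides $G$. The third is $G(x+y,y)-G(x+y,x)$, so the
coefficients of $f$ in \eqref{eq:coeff} are
\[
a_{r,s}=(b_{r,s}-b_{s,r})+(c_{r,s}-c_{s,r}).
\]
Lemma~\ref{lem:alt} now gives Theorem~\ref{thm:1} on taking $N=k+1$ and $q=0$,
and Theorem~\ref{thm:2} on taking $N=k-1$ and $p=0$.
\end{proof}

\section{Examples}\label{examples}

The first two relations below are those of \cite{Ma} in weights $11$ and $13$.
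In each example the coefficient of $Z_N$ is minus half the sum of the
coefficients on the left.

\begin{example}
Let $N=11$, $p=0$ and $q=X^2Y^2(X^2-Y^2)^3$. Then \eqref{eq:key} gives $f=-8f_1$,
where
\[
f_1=2x^7y^2+7x^6y^3+5x^5y^4-5x^4y^5-7x^3y^6-2x^2y^7.
\]
For $f_1$ we have
$(a_{8,3},a_{6,5},a_{4,7})=(\frac2{36},\frac5{126},-\frac7{84})$, and $504$ times
$R(f_1)$ is
\[
28Z_{8,3}+20Z_{6,5}-42Z_{4,7}=-3Z_{11}.
\]
\end{example}

\begin{example}
Let $N=13$, $q=0$ and
\[
p=4X^9Y-25X^7Y^3+42X^5Y^5-25X^3Y^7+4XY^9.
\]
Now $f=20f_1$, where $f_1$ is $x^2+xy+y^2$ times the polynomial displayed in the
previous example. Multiplying $R(f_1)$ by $660$ gives
\[
24Z_{10,3}+28Z_{8,5}-10Z_{6,7}-36Z_{4,9}=-3Z_{13}.
\]
\end{example}

\begin{example}
The polynomial $f_2$ first occurs for $N=17$. Its terms of odd degree in $x$ are
$2x^{11}y^4+21x^9y^6-12x^7y^8-11x^5y^{10}$. Without computing any period
polynomial, we obtain
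\[
22Z_{12,5}+63Z_{10,7}-28Z_{8,9}-55Z_{6,11}=-Z_{17}.
\]
\end{example}

\section{Proof of Theorem \ref{thm:3}}\label{proof3}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Lemma~\ref{lem:alt}, all the coefficients vanish exactly when $f=0$, that is,
when $G(x,y)=G(x,x+y)$. This says that the polynomial $G(1,t)$ is periodic, or
equivalently that $G=cX^n$ for some $c\in\Q$.

Suppose $G=cX^n$. Replace $dX,dY$ by $X,Y$ in \eqref{eq:form}. The term with $p$
disappears, and Euler's identity for homogeneous polynomials leaves
\[
c\,(X^{n+1}-Y^{n+1})=(n+1)\,q.
\]
Then $\partial q/\partial X=G$, so $p=0$. Conversely, this pair $(p,q)$ has
$G=cX^n$.

The coefficient vectors of the relations thus span a space of dimension
$\dim W_{N-1}^++\dim W_{N+1}^--1$, which is $\dim S_{N-1}+\dim S_{N+1}$ by
\eqref{eq:ES}. The double zeta realization carries them to relations between real
numbers.
\end{proof}

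\section{Proof of Theorem \ref{thm:4}}\label{proof4}

We first show that Lemma~\ref{lem:alt} has a converse.

\begin{lemma}\label{lem:converse}
Every linear relation in $\cD_N$ between $Z_N$ and the $Z_{r,s}$ with $r$ even is
$R(f)$ for an alternating $f$.
\end{lemma}

\begin{proof}
Since no $P_{i,j}$ occurs in the relation, it is obtained by summing the
differences of the outer members of \eqref{eq:ds}, right minus left, with some
weights $h_{i,j}/4$. These differences are symmetric in $i,j$, so we may take
$h_{i,j}=h_{j,i}$. Define $f$ by \eqref{eq:coeff} with
$a_{r,s}=(-1)^{r-1}h_{r,s}$, so that $f(y,x)=-f(x,y)$, and put
\[
D(x,y)=f(-x,x+y)-f(x,y).
\]
The absence of $Z_{r,s}$ for odd $r$ says that \eqref{eq:binomial} holds for odd
$r$. In other words, $D$ is odd in $x$. By its definition
$D(-x,x+y)=-D(x,y)$, so $D(x,x+y)=D(x,y)$. As in Section~\ref{proof3}, it follows
that $D=cx^n$, that is,
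\[
f(x,z)+f(x,y)=-cx^n.
\]
Sum this over the cyclic permutations of $x,y,z$. The left sides cancel by
antisymmetry, so $c(x^n+y^n+z^n)=0$. Evaluating at $(1,1,-2)$ gives $c=0$, as
$n\geq3$. Thus $f$ changes sign under $y\leftrightarrow z$ as well as under
$x\leftrightarrow y$, and is alternating. The computation in
Lemma~\ref{lem:alt} identifies the relation with $R(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
By the two lemmas, $f\mapsto R(f)$ is an isomorphism from the alternating
homogeneous polynomials of degree $n$ onto the relations in question. By
averaging, such an $f$ lifts to an alternating homogeneous element of
$\Q[x,y,z]$. It is therefore the product of
\[
(x-y)(x-z)(y-z)=(x-y)(2x+y)(x+2y)
\]
and a polynomial in $xy+yz+zx=-(x^2+xy+y^2)$ and $xyz=-xy(x+y)$. The second
factor has even degree $N-5$, so only even powers of $xyz$ occur. Hence the $f_m$
span. They are independent because $f_m$ vanishes to order exactly $2m$ along
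$x=0$.

The coefficient of $Z_{N-1,1}$ in $R(f_m)$ is $f_m(1,0)$, which is $2$ for $m=0$
and $0$ otherwise. So the relations without $Z_{N-1,1}$ have the stated basis,
and their space has dimension $\lfloor(N-5)/6\rfloor$. This equals
$\dim S_{N-1}+\dim S_{N+1}$: by the dimension formula for cusp forms, both
numbers are $0$ for $N=5,7,9$, are $1$ for $N=11,13,15$, and grow by $2$ when $N$
grows by $12$. By Section~\ref{proof3}, the relations of Types I and II fill this
space.
\end{proof}

\section{Proof of Theorem \ref{thm:5}}\label{proof5}

As in \cite{Ma}, we compare $\zeta(r,k-r)$ with $\zeta(r)-1$. Positivity takes
the place of the estimates made there.

\begin{proof}[Proof of Theorem \ref{thm:5}]
The terms with $v=1$ in the series for $\zeta(r,k-r)$ add up to $\zeta(r)-1$.
Hence $e_{r,k}=\zeta(r,k-r)-(\zeta(r)-1)$ is nonnegative. Euler's sum formula
(see \cite{GKZ}) states that $\sum_{r=2}^{k-1}\zeta(r,k-r)=\zeta(k)$, and this
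tends to $1$. Also
\[
\sum_{r\geq2}(\zeta(r)-1)=\sum_{u\geq2}\frac1{u(u-1)}=1.
\]
So $\sum_{r=2}^{k-1}e_{r,k}$ tends to $0$, and with it the subsum over $r\in A$.
Since $\zeta(k)\to1$, the theorem follows.
\end{proof}

\end{document}
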